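\documentclass[twocolumn,eqsecnum,letterpaper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{The FRW Universe as a Dynamical Heat Engine:\\ Sharp Limits Below the Carnot Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The apparent horizon of the Friedmann-Robertson-Walker (FRW) universe has an equation of state, and the cycles drawn in its $P$-$V$ plane obey the Carnot bound. The horizon temperature, however, is fixed by the acceleration of the scale factor, so not every cycle can be run. In this paper, we find the exact limits on the cycles that solve the Friedmann equations, with no energy condition imposed. We show that the Carnot and rectangular cycles can be run repeatedly only by a geodesically incomplete, collapsing universe, and that any future-complete engine is a closed oscillating universe. If its horizon temperature stays between $T_C$ and $T_H$, and $\tau=T_C/T_H$, its efficiency is less than $(1-\tau)^2/(4\tau)$ for $\tau\ge1/3$ and less than $1-2\tau$ for $\tau\le1/3$. This bound is strictly below the Carnot value, and it is approached by smooth solutions with a canonical scalar field. We also obtain the maximum work per oscillation, $(T_H-T_C)^3/(48\pi T_H^2T_C^2)$, and the full trade-off between work and efficiency. The efficiency bound extends to the long-time average of non-periodic universes.
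\end{abstract}

\maketitle

\section{Introduction}

Black hole thermodynamics with a pressure term admits closed cycles that turn heat into work, as Johnson pointed out \cite{Johnson}. Efficiency formulas and bounds are available for cycles of quite general shape \cite{Hennigar,Rosso}, and engines based on a black hole in a cavity have been analyzed recently \cite{Dwivedi}. In these studies each point of a cycle is a separate stationary spacetime, and the path can be chosen freely.

The Friedmann-Robertson-Walker (FRW) universe also obeys a first law, on its apparent horizon \cite{Hayward,CaiKim,CaiCao,Akbar}. Cosmological Carnot cycles were discussed in \cite{Pilot,Askin}, and horizon engines with the cosmological constant as the pressure in \cite{Debnath,Bhadra}. Identifying the pressure with the work density gives an equation of state for the evolving horizon \cite{EoS}. With this equation of state, Abdusattar and Tom\`as V\'azquez \cite{AV} computed the efficiencies of the Carnot and rectangular cycles. They found that the rectangular efficiency $\eta$ stays below the Carnot value $\eta_C=1-T_C/T_H$, and that $\eta/\eta_C\to1$ at high pressure. They regard the cycles as effective paths among thermodynamic states, and do not claim that a spacetime follows them.

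For freely drawn paths the Carnot bound cannot be lowered, since the Carnot cycle attains it. But a path of the FRW horizon is not free. Its temperature contains the rate of change of its radius, so the path determines the history of the scale factor. It is therefore natural to ask how efficient a cycle can be when a universe actually runs it. To our knowledge, this question has not been addressed.

We answer it in Einstein gravity, for arbitrary matter. Let $\tau=T_C/T_H\in(0,1)$. Every cycle run by a future null geodesically complete universe, with $T_C\le T\le T_H$, satisfies
\begin{equation}\label{main}
\eta<\eta_*(\tau):=
\begin{cases}
\dfrac{(1-\tau)^2}{4\tau}, & \tfrac13\le\tau<1,\\[2mm]
1-2\tau, & 0<\tau\le\tfrac13,
\end{cases}
\end{equation}
and no smaller number has this property. The bound is below $\eta_C$ for every $\tau$. For a small temperature difference it is of second order, $\eta_*\simeq\eta_C^2/4$.

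Several ingredients are known. Positive curvature allows bounces and oscillations without violating the null energy condition (NEC) \cite{Molina,Graham,Burwig}. A scalar potential can be reconstructed from the scale factor \cite{Ellis}. Our proof uses two standard devices of optimal control, a verification function and rapid switching between extreme controls \cite{Young}. The work studied here differs from the hysteresis integral $\oint p\,d(a^3)$ of \cite{Sahni}, which vanishes for an exactly periodic universe.

The paper is arranged as follows. Sec.~\ref{sII} recalls the horizon thermodynamics. Sec.~\ref{sIII} classifies the dynamical cycles, derives the bounds, and constructs solutions that approach them. Sec.~\ref{sIV} contains our conclusions. We set $c=G=\hbar=k_B=1$ and write $x_+=\max(x,0)$.

\section{Warm-Up: Thermodynamics of the FRW Apparent Horizon}\label{sII}

This section fixes the definitions, which are those of \cite{EoS,AV}, and puts them in a form that is regular at a bounce.

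\subsection{Apparent Horizon and Hawking Temperature}

For the metric
\begin{equation}
ds^2=-dt^2+a^2(t)\Big[\frac{dr^2}{1-kr^2}+r^2d\Omega^2\Big],
\end{equation}
with $k=0,\pm1$ and $H=\dot a/a$, the radius and temperature of the apparent horizon are
\begin{equation}\label{RT}
R=\frac{1}{\sqrt{H^2+k/a^2}},\quad
T=\frac{1}{2\pi R}\Big(1-\frac{\dot R}{2HR}\Big).
\end{equation}
We introduce the dimensionless acceleration $\chi:=R^2\ddot a/a$. Differentiating $R$ then gives
\begin{equation}\label{chi}
\dot R=(1-\chi)HR,\qquad T=\frac{1+\chi}{4\pi R}.
\end{equation}
The second formula defines $T$ also where $H=0$.

Let $\rho$ and $p=w\rho$ be the total density and pressure, including any cosmological constant. The Friedmann equations read
\begin{equation}\label{Fried}
\rho=\frac{3}{8\pi R^2},\qquad \chi=-\frac{1+3w}{2}.
\end{equation}
Thus the NEC is $\chi\le1$, and $T>0$ is $\chi>-1$, that is, $w<1/3$ \cite{Faraoni}.

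By a solution we mean a positive scale factor with $0<R<\infty$, $T>0$ and locally Lipschitz $\dot a$. The pressure is allowed to jump, and relations involving $\ddot a$ are understood to hold almost everywhere. No energy condition is assumed.

\subsection{Equation of State, Heat and Work}

With $S=\pi R^2$, $V=4\pi R^3/3$, $U=-R/2$ and $P=(\rho-p)/2$, the first law is $dU=TdS-PdV$. The equation of state is \cite{EoS}
\begin{equation}\label{eos}
P=\frac{T}{2R}+\frac{1}{8\pi R^2}=\frac{2+\chi}{8\pi R^2}.
\end{equation}
Along a solution, Eq.~(\ref{chi}) gives the heat and the work as
\begin{align}
\delta Q&=TdS=\tfrac12(1-\chi^2)RH\,dt,\label{dQ}\\
\delta W&=PdV=\delta Q+\tfrac12dR.\label{dW}
\end{align}
It also gives the identity
\begin{equation}\label{sq}
\delta Q=dR-\tfrac12(1-\chi)^2RH\,dt.
\end{equation}

We call a solution a \emph{dynamical cycle} if $R$ and $T$ have a common period $\Delta$ and $R$ is not constant. Periodicity of $a$ is not assumed. Over one period we define
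\begin{equation}
W=\oint\delta Q,\quad Q_H=\oint(\delta Q)_+,\quad \eta=\frac{W}{Q_H}.
\end{equation}
These reduce to the quantities of \cite{AV} for the cycles considered there. A cycle with $W>0$ is an engine.

Finally, the affine parameter of a null geodesic is proportional to $\int a\,dt$. We therefore call a solution \emph{future complete} if it exists for all late times and $\int^\infty a\,dt=\infty$.

\section{Dynamical Heat Engine Cycles in the FRW Universe}\label{sIII}

We first determine which universes run a cycle, and then optimize over them.

\subsection{The Carnot and Rectangular Cycles}\label{A}

Consider a dynamical cycle. By (\ref{chi}), $\chi$ is periodic. On the set where $\dot R\ne0$, which has positive measure, $H=\dot R/[(1-\chi)R]$. Hence $H(t_0+\Delta)=H(t_0)$ at some time $t_0$.

Suppose $k\ne0$. Since $k/a^2=R^{-2}-H^2$, both $a$ and $\dot a$ take equal values at $t_0$ and $t_0+\Delta$. The functions $a(t)$ and $a(t+\Delta)$ then solve the same linear equation $\ddot a=(\chi/R^2)a$ with the same data, so they coincide. A periodic $a$ has $H=0$ somewhere, and by (\ref{RT}) this requires $k=+1$.

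Suppose $k=0$. Then $H=\pm1/R$ is periodic and has a fixed sign. Because $\dot R$ takes both signs, so does $1-\chi$, and the NEC is violated. From (\ref{sq}),
\begin{equation}
W=-\tfrac12\oint(1-\chi)^2RH\,dt,
\end{equation}
so $W$ and $H$ have opposite signs. If $H<0$, the scale factor shrinks by a fixed ratio in each period, and $\int^\infty a\,dt<\infty$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{A dynamical cycle is of one of three types:}
\begin{enumerate}
\item[(i)] \emph{$k=0$ and $H>0$, with $W<0$;}
\item[(ii)] \emph{$k=0$ and $H<0$, with $W>0$; this universe violates the NEC and is future incomplete;}
\item[(iii)] \emph{$k=+1$, with $a$ of period $\Delta$.}
\end{enumerate}
\emph{In particular, an engine that is future complete, or that obeys the NEC, is of type} (iii).
\medskip

We now apply this to the Carnot and rectangular cycles. Each has a smooth upper branch $\chi_u(R)$, run from $R_1$ to $R_2>R_1$, and a smooth lower branch $\chi_l(R)<\chi_u(R)$, run back. The branches are joined by isochores. At constant $R$, Eq.~(\ref{chi}) allows only $\chi=1$ or a static universe with $\chi=0$. An isochore therefore cannot be followed gradually, and we take it to be a jump of the pressure.

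On a branch, a zero of $1-\chi(R)$ is a fixed point of (\ref{chi}), which cannot be reached or left in finite time. So $1-\chi_u$ and $1-\chi_l$ do not vanish on $[R_1,R_2]$. Using $d\ln a=dR/[(1-\chi)R]$, we find
\begin{equation}
\oint d\ln a=\int_{R_1}^{R_2}\frac{\chi_u-\chi_l}{(1-\chi_u)(1-\chi_l)}\frac{dR}{R}\ne0 .
\end{equation}
This excludes type (iii), and $W>0$ excludes type (i). The cycle is of type (ii), and the directions of the branches then require
\begin{equation}\label{cond}
\chi_u>1>\chi_l\quad\text{on }[R_1,R_2].
\end{equation}
Conversely, if (\ref{cond}) holds, the equations $H=-1/R$ and $\dot R=\chi-1$ produce the cycle.

Thus the Carnot and rectangular cycles can be repeated only by a collapsing, incomplete universe with phantom phases. The example plotted in \cite{AV} has $P\ge1$ and $R\ge1$. It has $\chi\ge8\pi-2>1$ on both branches, so it is not a dynamical cycle of any type.

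\subsection{An Upper Bound for Closed Universes}\label{B}

From now on we assume $T_C\le T\le T_H$. Rescaling all lengths leaves $\eta$ unchanged, so we measure lengths, heat and work in units of $1/(4\pi T_H)$. The temperature range becomes
\begin{equation}\label{window}
\chi_C\le\chi\le\chi_H,\quad \chi_C:=\tau R-1,\quad \chi_H:=R-1 .
\end{equation}
For $k=+1$ we put $y=\dot a^2$. Then $R=a/\sqrt{1+y}\le a$, with equality exactly when $\dot a=0$.

A maximal time interval on which $\dot a>0$ will be called an expansion, and one on which $\dot a<0$ a contraction. Let a contraction begin at $a=a_2$ and end at $a=a_1$, with $\dot a=0$ at both ends. If $a_2>1/\tau$, then $\ddot a>0$ near its beginning, by (\ref{window}). If $a_1<1$, then $\ddot a<0$ near its end. Either contradicts $\dot a<0$, so
\begin{equation}\label{range}
1\le a_1<a_2\le1/\tau .
\end{equation}

The bound will be expressed through the functions
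\begin{align}
f(R)&=(R-1)(1-\tau R)=-\chi_H\chi_C,\\
h(R)&=1+\frac{(R-2)_+(1-\tau R)}{\eta_C}.
\end{align}
Fix $\mu\in[0,\eta_C]$ and define
\begin{equation}
\delta J=\delta Q-\mu(\delta Q)_+,\qquad \oint\delta J=W-\mu Q_H .
\end{equation}
We estimate $\delta J$ on the two kinds of stroke. No heat flows while $H=0$.

\emph{Expansion.} From (\ref{dQ}) and $R<a$,
\begin{equation}\label{exp}
\delta J\le(1-\mu)(\delta Q)_+\le\frac{1-\mu}{2}RH\,dt<\frac{1-\mu}{2}\,da .
\end{equation}

\emph{Contraction.} Let a prime denote $-H^{-1}d/dt$. Then
\begin{equation}\label{primes}
R'=(\chi-1)R,\quad y'=-2\chi(1+y),\quad 2J'=Rg,
\end{equation}
where $g=\chi^2-1-\mu(\chi^2-1)_+$. We introduce
\begin{align}
A(R)&=1-\mu-f(R)+\mu h(R),\\
\lambda(R)&=b\,R(2-R)(2-\tau R),\\
M&=\tfrac12\lambda(R)\,y,
\end{align}
with $b=1$ for $R\le2$ and $b=1-\mu/\eta_C\ge0$ for $R>2$. Since $\lambda(2)=0$, the function $\lambda$ is locally Lipschitz. We claim that
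\begin{equation}\label{con}
2\,\delta J\le A(R)\,dR+dM .
\end{equation}

The first step is to show that
\begin{equation}
D:=g+A(1-\chi)+\frac{\lambda}{R}\chi\le0 .
\end{equation}
Note that $\lambda/R=b(1-\chi_H)(1-\chi_C)$. For $R\le2$ we have $|\chi|\le1$ and $A=1+\chi_H\chi_C$, so
\begin{equation}
D=(\chi-\chi_H)(\chi-\chi_C)\le0 .
\end{equation}
This is the inequality behind the Bhatia-Davis variance bound \cite{Bhatia}. For $R>2$ we use $h-1=(1-\chi_H)\chi_C/\eta_C$ and obtain
\begin{align}
D={}&b\,(\chi-\chi_H)(\chi-\chi_C)\nonumber\\
&+\frac{\mu}{\eta_C}\Big[(\chi-1)(\chi-\chi_C)-\eta_C(\chi^2-1)_+\Big].
\end{align}
The first term is nonpositive by (\ref{window}). The square bracket equals $(\chi-1)(\chi-\chi_C)$ for $\chi\le1$ and $\tau(\chi-1)(\chi-\chi_H)$ for $\chi>1$. Both are nonpositive. Hence $D\le0$, and (\ref{primes}) gives
\begin{equation}\label{step1}
2J'\le AR'-\lambda\chi .
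\end{equation}

The second step is to compare $-\lambda\chi$ with $M'$. For $R\ne2$, Eq.~(\ref{primes}) gives $-\lambda\chi=M'+yB$, where
\begin{align}
B&=\lambda\chi+\frac R2\frac{d\lambda}{dR}(1-\chi)\nonumber\\
&=bR\Big[(2-\tau R)(\chi-\chi_H)-\frac{\tau R}{2}(2-R)(1-\chi)\Big].
\end{align}
This is an affine function of $\chi$. Its values at the ends of the range (\ref{window}) are
\begin{align}
B(\chi_H)&=-\tfrac12b\,\tau R^2(2-R)^2,\\
B(\chi_C)&=-\tfrac12b\,R^2(2-\tau R)^2 .
\end{align}
So $B\le0$ throughout, and (\ref{con}) follows from (\ref{step1}). At almost every time with $R=2$ we have $R'=M'=0$ and $\chi=1$, so both sides of (\ref{con}) vanish. This proves the claim.

At both ends of a contraction $M=0$ and $R=a$. Integrating (\ref{con}), we get
\begin{equation}\label{stroke}
\int\delta J\le-\frac{1-\mu}{2}(a_2-a_1)+\frac12\int_{a_1}^{a_2}(f-\mu h)\,dR .
\end{equation}
This does not require $R$ to be monotone.

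Now take one period, starting at a zero of $\dot a$, and add (\ref{exp}) and (\ref{stroke}) over its countably many strokes. The total rise of $a$ equals its total fall, so the terms with the factor $1-\mu$ cancel.

\medskip
\noindent\textbf{Result 2.} \emph{Let a cycle of type} (iii) \emph{satisfy $T_C\le T\le T_H$, and let its $j$-th contraction in a period run from $a_{2j}$ to $a_{1j}$. Then $[a_{1j},a_{2j}]\subset[1,1/\tau]$, and for every $\mu\in[0,\eta_C]$,}
\begin{equation}\label{master}
W-\mu Q_H<\frac12\sum_j\int_{a_{1j}}^{a_{2j}}(f-\mu h)\,dR .
\end{equation}

\subsection{Cycles That Approach the Bound}\label{C}

We now show that (\ref{master}) cannot be improved. Put $N=\ln a$ and $z=\ln(a/R)$, so that
\begin{equation}\label{z}
\dot a^2=e^{2z}-1,\qquad R=ae^{-z},\qquad \chi=\frac{dz}{dN}.
\end{equation}
Let $z(N)$ be smooth on $[N_1,N_2]=[\ln a_1,\ln a_2]$, positive inside, with simple zeros at the ends. By (\ref{z}) it defines a stroke of finite duration.

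Take two such functions, $z_e$ for the expansion and $z_c$ for the contraction, that agree near both ends. Near each turning point the motion solves the smooth equation $\ddot a=a^{-1}e^{2z}dz/dN$. The strokes therefore join into a smooth periodic $a(t)$, whose matter content is given by (\ref{Fried}).

Fix $1<a_1<a_2<1/\tau$, a number $\gamma\in(0,1)$ and a large integer $m$. We choose
\begin{equation}
z_e=\frac{(N-N_1)(N_2-N)}{m},\qquad z_c=z_e+Z,
\end{equation}
where $Z$ is built as follows. Divide $[N_1,N_2]$ into $m$ equal cells, and set $Z=0$ on the first and the last. On each other cell, evaluate $\chi_H>0$, $\chi_C<0$ and
\begin{equation}
\nu=\frac{1-\tau R}{\eta_CR}\in(0,1)
\end{equation}
at $R$ equal to the value of $a$ at the left end of the cell. Let $Z$ rise from zero with slope $\gamma\chi_H$ over a fraction $\nu$ of the cell, and fall with slope $\gamma\chi_C$ over the rest. It returns to zero because $\nu\chi_H+(1-\nu)\chi_C=0$. Finally, convolve $Z$ with a smooth nonnegative kernel of unit integral and width $m^{-2}$.

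For large $m$, the resulting $Z$ is nonnegative, is $O(1/m)$, and vanishes near both ends. Hence $R=a+O(1/m)$ on both strokes, and $\chi$ lies within $O(1/m)$ of the interval $[\gamma\chi_C(R),\gamma\chi_H(R)]$. On $[a_1,a_2]$ both $\chi_H$ and $-\chi_C$ are bounded below by a positive constant. As $\gamma<1$, the condition (\ref{window}) holds strictly for large $m$.

It remains to compute the heat, which by (\ref{dQ}) is $\delta Q=\frac12(1-\chi^2)R\,dN$. We let $m\to\infty$ and then $\gamma\to1$. On the expansion $\chi\to0$ uniformly, so the heat absorbed tends to $(a_2-a_1)/2$.

On the contraction $\chi$ is bounded, and the smoothing and the two empty cells affect a set of length $O(1/m)$. The heat integrals thus become Riemann sums of cell averages. These averages are
\begin{align}
\nu\chi_H^2+(1-\nu)\chi_C^2-1&=f-1,\\
\nu(\chi_H^2-1)_++(1-\nu)(\chi_C^2-1)_+&=h-1 .
\end{align}
So the net heat of the contraction tends to $\frac12\int(f-1)da$, and the heat it absorbs tends to $\frac12\int(h-1)da$. The cases $a_1=1$ and $a_2=1/\tau$ follow by a further limit.

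\medskip
\noindent\textbf{Result 3.} \emph{For any $1\le a_1<a_2\le1/\tau$ there are smooth cycles of type} (iii), \emph{with $T_C<T<T_H$ and one oscillation per period, whose turning radii tend to $a_1$ and $a_2$, and for which}
\begin{equation}\label{limit}
W\to\frac12\int_{a_1}^{a_2}f\,dR,\qquad Q_H\to\frac12\int_{a_1}^{a_2}h\,dR .
\end{equation}

If $a_2\le2$, these solutions have $-1<\chi<1$, that is, $-1<w<1/3$. They obey the dominant energy condition.

They can then be sourced by a canonical scalar field $\psi$, using the reconstruction of \cite{Ellis}. Set $\dot\psi=\sqrt{\rho+p}>0$, and define the potential by $\mathcal V(\psi(t))=P(t)$. Since $\psi$ increases by a fixed amount in each period, $\mathcal V$ is smooth, positive and periodic. The equation $\dot\rho+3H(\rho+p)=0$ becomes the Klein-Gordon equation. The cycle then runs without external driving.

\subsection{Maximum Efficiency and Maximum Work}\label{D}

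By Results 2 and 3, the optimization reduces to the study of $f/h$ on $[1,1/\tau]$, where $h\ge1$. For $R\le2$,
\begin{equation}\label{par}
\frac fh=\frac{(1-\tau)^2}{4\tau}-\tau(R-R_*)^2,\quad R_*=\frac{1+\tau}{2\tau}.
\end{equation}
For $2\le R\le1/\tau$, a range that is present only if $\tau\le1/2$,
\begin{equation}
\frac fh=\eta_C\,\frac{1-\tau R}{1+\tau-\tau R},
\end{equation}
which decreases from $1-2\tau$ to zero.

Thus $f/h$ rises to a single maximum, at $R=\min(R_*,2)$, and then falls. Since $R_*\le2$ exactly when $\tau\ge1/3$, the maximum is the number $\eta_*$ of (\ref{main}). It is smaller than $\eta_C$.

Taking $\mu=\eta_*$ in (\ref{master}) gives $W<\eta_*Q_H$. Conversely, let $[a_1,a_2]\subset[1,2]$ shrink to the maximum point in (\ref{limit}). Then $\eta\to\eta_*$. With Result 1, which gives $\eta<0$ for type (i), we arrive at the main result.

\medskip
\noindent\textbf{Result 4.} \emph{Every future-complete dynamical cycle with $T_C\le T\le T_H$ has $\eta<\eta_*(\tau)$. The supremum of $\eta$ equals $\eta_*(\tau)$, even among smooth scalar-field solutions that obey the dominant energy condition.}
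\medskip

For example, at $\tau=1/2$ the limit is $1/8$, against $\eta_C=1/2$. At $\tau=9/10$ it is $1/360$, against $\eta_C=1/10$. Phantom matter does not raise it.

Consider next cycles with one oscillation per period, between $a_1$ and $a_2$. The choices $\mu=0$ and $\mu=\int f\,dR/\int h\,dR$ in (\ref{master}) give
\begin{equation}
W<\frac12\int_{a_1}^{a_2}f\,dR,\qquad
\eta<\frac{\int_{a_1}^{a_2}f\,dR}{\int_{a_1}^{a_2}h\,dR}.
\end{equation}
By (\ref{limit}), one family of solutions approaches both bounds at once.

The work bound is largest for $[a_1,a_2]=[1,1/\tau]$, where it equals $(1-\tau)^3/(12\tau^2)$. Restoring the unit $1/(4\pi T_H)$, the supremum of the work per oscillation is
\begin{equation}\label{Wmax}
W_{\max}=\frac{(T_H-T_C)^3}{48\pi\,T_H^2T_C^2}.
\end{equation}
For $\tau\ge1/2$ the solutions that approach it obey the NEC. For $\tau<1/2$ they contain phantom phases.

The trade-off between work and efficiency follows in the same way. For $0<\mu<\eta_*$, let $I_\mu\subset[1,1/\tau]$ be the interval on which $f\ge\mu h$, and put
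\begin{equation}
W_\mu=\frac12\int_{I_\mu}f\,dR,\qquad Q_\mu=\frac12\int_{I_\mu}h\,dR .
\end{equation}
For one oscillation, (\ref{master}) gives $W-\mu Q_H<C_\mu$, where $C_\mu:=W_\mu-\mu Q_\mu>0$. If $W\ge W_\mu$, then
\begin{equation}
\frac{\mu Q_H}{W}>1-\frac{C_\mu}{W}\ge1-\frac{C_\mu}{W_\mu}=\frac{\mu Q_\mu}{W_\mu},
\end{equation}
so $\eta<W_\mu/Q_\mu$. By Result 3, each point $(W_\mu,W_\mu/Q_\mu)$ is a limit of solutions. As $\mu$ varies, $W_\mu$ takes every value between $0$ and $W_{\max}$. These points therefore form the exact work-efficiency frontier.

For $\tau\ge1/2$ we have $h=1$, and $I_\mu$ is centered at $R_*$. Writing its length as $u(1-\tau)/\tau$ and using (\ref{par}), we obtain the frontier in closed form:
\begin{equation}
\frac{W}{W_{\max}}=\frac{u(3-u^2)}{2},\quad
\frac{\eta}{\eta_*}=1-\frac{u^2}{3},\quad 0<u<1 .
\end{equation}
At maximum work the efficiency tends to $2\eta_*/3$.

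\subsection{Non-Periodic Evolution}

Periodicity can be dropped. Take a future-complete solution on $t\ge0$, with any $k$, such that $R$ is bounded above and $T_C\le T\le T_H$. Let $W(t)$, $Q_H(t)$ and $J(t)$ be accumulated from $t=0$, with $\mu=\eta_*$. By (\ref{dW}), $W(t)-\eta_*Q_H(t)$ differs from $J(t)$ by a bounded term. We show that $J$ is bounded above.

Note first that $R\ge1$ whenever $H<0$. Otherwise (\ref{window}) gives $\chi<0$, so that $R$ keeps decreasing and $\ddot a$ stays negative. Then $a$ would reach zero in finite time. There are now three cases.

(a) If $H>0$ at all late times, then $\delta J\le\delta Q\le dR$ by (\ref{sq}), and $J$ is bounded above.

(b) If $H<0$ at all late times, then $k=+1$. Indeed, for $k\le0$ we would have $|H|\ge1/R$, so $a$ would decay exponentially, against completeness. Since $a$ decreases and $1\le R\le a$, both $y=a^2/R^2-1$ and $M$ are bounded. Integrating (\ref{con}) bounds $J$ from above.

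(c) If $H$ vanishes at arbitrarily late times, then again $k=+1$. The scale factor equals $R$ at these times and is monotone on each stroke, so it is bounded. Let $t_0$ and $t_1$ be the first and last zeros of $H$ in $[0,t]$. By (\ref{range}), (\ref{exp}) and (\ref{stroke}), the interval $[t_0,t_1]$ contributes at most $(1-\eta_*)[a(t_1)-a(t_0)]/2$. The unfinished stroke after $t_1$ is bounded above, uniformly in $t$, by (\ref{exp}) or as in case (b).

\medskip
\noindent\textbf{Result 5.} \emph{For every future-complete solution with bounded $R$ and $T_C\le T\le T_H$, the quantity $W(t)-\eta_*Q_H(t)$ is bounded above. If $Q_H(t)\to\infty$, then}
\begin{equation}
\limsup_{t\to\infty}\frac{W(t)}{Q_H(t)}\le\eta_*(\tau).
\end{equation}

\section{Conclusions and Discussion}\label{sIV}

In this paper, we have required the cycles of the FRW heat engine to solve the Friedmann equations. A universe that only expands does no positive work in a cycle. The Carnot and rectangular cycles require a collapsing, incomplete universe. For future-complete universes, the inequality $\eta<\eta_C$ of \cite{AV} is strengthened to $\eta<\eta_*<\eta_C$, for cycles of any shape and for any matter. The limit $\eta_*$, the maximum work (\ref{Wmax}) and the frontier between them are all sharp.

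The gap has a simple origin. Since $\ddot a$ is proportional to $4\pi RT-1$, a hot horizon accelerates the scale factor and a cold one decelerates it. Each stroke begins and ends at rest, so it cannot be hot throughout or cold throughout. The best expansion stays close to the Einstein static temperature $1/(4\pi R)$. The best contraction alternates between $T_H$ and $T_C$. Its work comes from the variance of $\chi$, which explains why $\eta_*$ is quadratic in a small temperature difference.

These results have a definite scope. They concern the horizon quantities $TdS$ and $PdV$ of \cite{EoS,AV}, in four-dimensional Einstein gravity, and we have not modeled external reservoirs. The solutions that approach the bounds have $\dot R\to0$, but their temperature switches rapidly, and we have not studied their stability. Any added condition, such as a limit on $\dot T$, leaves the upper bounds valid, although they may then cease to be sharp. The maximum power, and the corresponding limits in higher dimensions and in modified gravity, remain open.

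\begin{thebibliography}{99}

\bibitem{Johnson} C.~V.~Johnson, ``Holographic Heat Engines'', Class. Quant. Grav. \textbf{31}, 205002 (2014), arXiv:1404.5982.

\bibitem{Hennigar} R.~A.~Hennigar, F.~McCarthy, A.~Ballon and R.~B.~Mann, ``Holographic heat engines: general considerations and rotating black holes'', Class. Quant. Grav. \textbf{34}, 175005 (2017), arXiv:1704.02314.

\bibitem{Rosso} F.~Rosso, ``Holographic heat engines and static black holes: a general efficiency formula'', arXiv:1801.07425.

\bibitem{Dwivedi} R.~Dwivedi and M.~R.~Visser, ``Holographic heat engines for Schwarzschild black holes'', arXiv:2607.03749.

\bibitem{Hayward} S.~A.~Hayward, Class. Quant. Grav. \textbf{15}, 3147 (1998), arXiv:gr-qc/9710089.

\bibitem{CaiKim} R.~G.~Cai and S.~P.~Kim, JHEP \textbf{02}, 050 (2005), arXiv:hep-th/0501055.

\bibitem{CaiCao} R.~G.~Cai and L.~M.~Cao, Phys. Rev. D \textbf{75}, 064008 (2007), arXiv:gr-qc/0611071.

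\bibitem{Akbar} M.~Akbar and R.~G.~Cai, Phys. Rev. D \textbf{75}, 084003 (2007), arXiv:hep-th/0609128.

\bibitem{Pilot} C.~Pilot, Z. Naturforsch. A \textbf{74}, 153 (2019), arXiv:1705.04743.

\bibitem{Askin} M.~Askin, M.~Salti and O.~Aydogdu, Mod. Phys. Lett. A \textbf{34}, 1950197 (2019).

\bibitem{Debnath} U.~Debnath, ``Thermodynamics of FRW Universe: Heat Engine'', Phys. Lett. B \textbf{810}, 135807 (2020), arXiv:2010.02102.

\bibitem{Bhadra} J.~Bhadra, U.~Debnath and A.~Pradhan, Eur. Phys. J. C \textbf{84}, 131 (2024).

\bibitem{EoS} H.~Abdusattar, S.~B.~Kong, W.~L.~You, H.~Zhang and Y.~P.~Hu, ``First principle study of gravitational pressure and thermodynamics of FRW universe'', JHEP \textbf{12}, 168 (2022), arXiv:2108.09407.

\bibitem{AV} H.~Abdusattar and S.~Tom\`as V\'azquez, ``The FRW Universe as a van der Waals-like Thermodynamic Heat Engine'', arXiv:2601.01851.

\bibitem{Molina} C.~Molina-Par\'is and M.~Visser, ``Minimal conditions for the creation of a Friedman-Robertson-Walker universe from a bounce'', arXiv:gr-qc/9810023.

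\bibitem{Graham} P.~W.~Graham, B.~Horn, S.~Kachru, S.~Rajendran and G.~Torroba, ``A Simple Harmonic Universe'', arXiv:1109.0282.

\bibitem{Burwig} N.~L.~Burwig and D.~A.~Easson, ``Affine ANEC selects the closed FRW branch for geodesically complete cosmology'', arXiv:2605.18965.

\bibitem{Ellis} G.~F.~R.~Ellis and M.~S.~Madsen, ``Exact scalar field cosmologies'', Class. Quant. Grav. \textbf{8}, 667 (1991).

\bibitem{Young} L.~C.~Young, \emph{Lectures on the Calculus of Variations and Optimal Control Theory} (Saunders, Philadelphia, 1969).

\bibitem{Sahni} V.~Sahni and A.~Toporensky, ``Cosmological Hysteresis and the Cyclic Universe'', arXiv:1203.0395.

\bibitem{Faraoni} V.~Faraoni, ``Cosmological apparent and trapping horizons'', arXiv:1106.4427.

\bibitem{Bhatia} R.~Bhatia and C.~Davis, ``A better bound on the variance'', Amer. Math. Monthly \textbf{107}, 353 (2000).

\end{thebibliography}

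\end{document}
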